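\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cA}{\mathscr A}
\newcommand{\cB}{\mathscr B}
\newcommand{\cL}{\mathscr L}
\newcommand{\cZ}{\mathscr Z}
\newcommand{\cN}{\mathscr N}
\newcommand{\g}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sch}{\mathbb S}
\newcommand{\eps}{\epsilon}
\newcommand{\dep}{\operatorname{dp}}

\title{\sf\bfseries Superalgebras, section constraints\\ and fermionic partition functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The positive levels of a Borcherds superalgebra with one odd null root are encoded in the partition function of one constrained boson. We allow any number of bosons and fermions, for any node of any symmetrisable Kac--Moody algebra, and determine exactly when this correspondence holds. For the strong section constraint of $E_r$ it holds for $n$ bosons precisely when $n\le r-1$. A single fermion reproduces a Kac--Moody spectrum only below a certain level, which we find in closed form for all simply laced diagrams. A continuation in the rank defines a fermionic partition function that is correct at all levels. This answers a question of Cederwall and Palmkvist.
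\end{abstract}

\tableofcontents

\section{Introduction}

A reducible constraint comes with a tower of ghosts, and in favourable cases the ghosts are dual to the generators of a graded Lie superalgebra. The spectrum of the superalgebra can then be found by counting functions of the constrained variables. Pure spinors \cite{BN} and the gauge structure of exceptional geometry \cite{BCKT} are the standard examples.

Cederwall and Palmkvist \cite{CP} established this correspondence for Borcherds superalgebras $\cB$ that extend a semisimple Lie algebra $\g$ by an odd null root. Their result is
\begin{equation}\label{CPid}
\cZ_{U(\cB_+)}(t)\otimes\cZ_\lambda(t)=1\,,
\end{equation}
where $\lambda$ is one boson in the minimal orbit of the level-one representation. Eq.~\eqref{CPid} is the numerical form of a Koszul duality. The coordinate ring of a minimal orbit is Koszul \cite{IM,Bez}, and its dual superalgebra has been studied in refs.~\cite{GKR,CJPS}.

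There are two reasons to go beyond one boson. First, the minimal orbit describes only the weak section constraint of extended geometry \cite{CPext}. The strong constraint involves several momenta. For the vector representations of the orthogonal and symplectic algebras, sufficiently few momenta give a complete intersection, dual to part of an orthosymplectic superalgebra \cite{SSW,Sam}. The corresponding varieties for exceptional groups were studied by Sam and Weyman \cite{SW}, who proved in some cases that their ideals are generated by quadrics.

Second, an ordinary Kac--Moody extension of $\g$ corresponds to a constrained \emph{fermion}. It was observed in Section~6 of ref.~\cite{CP} that the analogue of eq.~\eqref{CPid} then works at low levels and eventually fails. The authors asked whether fermionic partition functions can be systematically defined so as to give the correct spectrum. For affine algebras, a theorem of Kostant gives agreement up to the dual Coxeter number \cite[Theorem 0.11]{Kostant}; see also ref.~\cite{Troost}.

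We treat the two problems together, with $m$ fermions and $n$ bosons, and we do not assume that $\g$ is finite-dimensional. There are three results.
\begin{itemize}
\item \emph{We classify the Dynkin diagrams and the pairs $(m,n)$ for which the two partition functions are inverse to each other.} These are exactly the cases in which the BRST complex of the superalgebra resolves the constraint. Two bosons are always allowed. For $E_r$ the largest allowed number is the dimension of the type IIB section.
\item \emph{For one fermion and a simply laced diagram, we find the exact level of the first disagreement.} It is $32$ for $E_{10}\supset E_9$ and $12$ for $E_{10}\supset\gl(10)$.
\item \emph{A continuation in the rank restores the identity at all levels, for every diagram and every $(m,n)$.} No change of the constraints alone can do this.
\end{itemize}
The starting point is known. It is Kostant's homology formula for Kac--Moody algebras \cite{GL,Liu}, carried over to superalgebras by a tail of type $A$. The tail underlies the relation between $E_{11}$ and Borcherds superalgebras \cite{HJL,P}, and the super duality of Cheng, Kwon and Wang \cite{CKW}. Our contribution is the analysis leading from that formula to the three statements above.

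Sections~\ref{sec:alg} and~\ref{sec:part} introduce the superalgebras and the partition functions. The classification is stated in Section~\ref{sec:brst} and proved in Section~\ref{sec:proof}. Section~\ref{sec:lie} contains the other two results, and Section~\ref{sec:ex} gives examples.

\section{The superalgebras}\label{sec:alg}

Let $\cA$ be a complex symmetrisable Kac--Moody algebra \cite{Kac} with a connected Dynkin diagram. Its nodes form the set $I=\{0,1,\dots,r\}$, and its Cartan matrix is $A_{ij}=(\alpha_i^\vee,\alpha_j)$, with $(\alpha_0,\alpha_0)=2$. We call node $0$ the \emph{marked} node. Deleting it gives a Kac--Moody algebra $\g$.

The \emph{level} of a root is its coefficient of $\alpha_0$. Level one is an irreducible $\g$-module $R$ with lowest weight vector $e_0$. All modules below are graded by the root lattice of $\cA$, with finite-dimensional homogeneous parts. Duals, isomorphisms and characters are understood in the graded sense.

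For a finite-dimensional superspace $V=\CC^{m|n}$, let $\Sch_\mu V$ be the Schur functor of a partition $\mu$. The symbols $\vee^pV=\Sch_{(p)}V$ and $\wedge^pV=\Sch_{(1^p)}V$ include the sign rule. The free Lie superalgebra on $R\otimes V$ has the form
\begin{equation}\label{schur}
\bigoplus_\mu X_\mu\otimes\Sch_\mu V\,,
\end{equation}
where the $\g$-modules $X_\mu$ do not depend on $V$, and the level is $|\mu|$. In particular, $X_{(1,1)}=\vee^2R$, and $X_{(p)}$ is level $p$ of the free Lie algebra on $R$.

Let $\Sigma_0\subset\vee^2R$ be the submodule generated by $e_0\otimes e_0$. For each neighbour $j$ of node $0$, put $p_j=1-A_{0j}$. Let $\Sigma_j\subset X_{(p_j)}$ be generated by $(\operatorname{ad}e_0)^{p_j-1}[e_0,e_j]$, where $[e_0,e_j]$ is regarded as an element of $R$. We define $\cL=\cL(V)$ as the free Lie superalgebra on $R\otimes V$ modulo the covariant Serre relations
\begin{equation}\label{serre}
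\Sigma_0\otimes\wedge^2V\,,\qquad \Sigma_j\otimes\vee^{p_j}V\,.
\end{equation}
For $V=\CC^{0|1}$ only the first relation remains, and $\cL=\cB_+$. For $V=\CC^{1|0}$ only the others remain, and $\cL=\cA_+$, the sum of the positive levels of $\cA$. The setting of ref.~\cite{CP} is that $\g$ is finite-dimensional and all $p_j=2$.

For $V=\CC^{N|0}$, attach a \emph{tail} of nodes $-1,\dots,-(N-1)$ to node $0$ by single lines:
\begin{equation}\label{diagram}
\underset{-(N-1)}{\circ}\ \text{---}\ \cdots\ \text{---}\ \underset{-1}{\circ}\ \text{---}\ \underset{0}{\circ}\ \text{---}\ \boxed{\ \g\ }
\end{equation}
Call the resulting Kac--Moody algebra $\cA_N$. The relations \eqref{serre} are the $\g\oplus\gl(N)$-modules generated by its Serre relations of level at least two. By the Gabber--Kac theorem, $\cL(\CC^N)$ is the positive part of $\cA_N$.

The $\gl(N)$-weight of a root $\sum k_i\alpha_i$ of $\cA_N$ will be called its \emph{flavour}. It equals
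\begin{equation}
k_0\eps_1+\sum_{a\ge1}k_{-a}(\eps_{a+1}-\eps_a)\,.
\end{equation}
The coefficients of the $\eps_a$ add up to the level. They are non-negative at any level $p>0$, because that level is a quotient of $(R\otimes\CC^N)^{\otimes p}$. The roots of $\cA$ are those whose flavour is a multiple of $\eps_1$.

Our construction uses only tensor products and permutations of copies of $V$. Hence $\cL(V)$, its Chevalley--Eilenberg complex and its homology all have the form \eqref{schur}, with multiplicity spaces independent of $V$. \emph{These spaces can therefore be computed with $V=\CC^{N|0}$ and $N$ large.}

Although we do not need it later, the same principle identifies $\cL(\CC^{0|n})$ with the positive part of the contragredient superalgebra given by \eqref{diagram}, with $N=n$ and node $0$ grey. There, level $-1$ acts on the free superalgebra through the split Casimir operator of level zero. This operator is the sum of a $V$-independent operator on $R\otimes R$ and the graded flip of $V\otimes V$. The maximal ideal to be factored out thus also has the form \eqref{schur}, and is fixed by the even case.

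\section{Constraints and partition functions}\label{sec:part}

Let $\lambda$ be a variable in $R\otimes V$ with reversed statistics. It consists of $m$ fermions and $n$ bosons, each in $R$. We impose
\begin{equation}\label{constraint}
\lambda^2|_{\cL_2}=0\,,
\end{equation}
and write $F$ for the ring of polynomials in $\lambda$ modulo this constraint. If $m=0$ and all $p_j=2$, the constraint reads
\begin{equation}
\lambda^a\otimes\lambda^b\in\Sigma_0\oplus\bigoplus_{j\ne0}\Sigma_j\,,\qquad a,b=1,\dots,n\,.
\end{equation}
When $R$ is the momentum module of an extended geometry, this is the strong section constraint on $n$ momenta \cite{CPext}.

As in ref.~\cite{CP}, partition functions are fully refined and twisted by fermion number. They are power series in $t$ whose coefficients are supercharacters of $\g\oplus\gl(m|n)$. We write $\cZ_{U(\cL)}$ for the partition function of the enveloping algebra. We write $\cZ_\lambda$ for that of $F$, conjugated so that its linear term involves $R\otimes V$ and not the dual module.

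Let $\chi_\mu$ be the supercharacter of $\Sch_\mu V$. The hook theorem of Berele and Regev \cite{BR} states that
\begin{equation}\label{hook}
\Sch_\mu\CC^{m|n}\neq0\quad\Longleftrightarrow\quad\mu_{m+1}\le n\,,
\end{equation}
that these modules are irreducible, and that the non-zero $\chi_\mu$ are linearly independent.

\section{BRST operator and cohomology}\label{sec:brst}

The BRST complex of $\cL$ is its Chevalley--Eilenberg cochain complex. It consists of polynomials in ghosts $c^{(p)}$ dual to $\cL_p$, with $c^{(1)}=\lambda$ and a differential of the form $Q\sim bcc$. A monomial has a degree $i$ in the ghosts and a level $p\ge i$.

The cochains with $i=p$ are the polynomials in $\lambda$. All of them are closed. The exact ones form the ideal generated by $Qc^{(2)}$, which is the constraint \eqref{constraint}. Thus
\begin{equation}\label{diag}
F=\bigoplus_p H^p(\cL)_p\,.
\end{equation}
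We say that $Q$ \emph{resolves the constraint} if there is no other cohomology. If all $p_j=2$, then $U(\cL)$ is the quadratic dual of $F$, and this condition means that $F$ is Koszul \cite{PP}.

For $w$ in the Weyl group of $\cA_N$, let $\Phi_w$ be the set of positive roots $\beta$ with $w^{-1}\beta<0$. It has $\ell(w)$ elements, and their sum is $\rho-w\rho$. Let $W^\circ$ be the set of all $w$, for any $N$, such that every root in $\Phi_w$ has positive level.

Kostant's formula \cite{GL,Liu} states that $H_i(\cL(\CC^N))$ is the direct sum of the irreducible level-zero modules with lowest weights $\rho-w\rho$. The sum runs over the $w\in W^\circ$ of length $i$ in the Weyl group of $\cA_N$. Ref.~\cite{Liu} covers the case of infinite-dimensional $\g$. Each summand is $M_w\otimes\Sch_{\mu(w)}\CC^N$, where $M_w$ is an irreducible $\g$-module and the partition $\mu(w)$ is the flavour of $\rho-w\rho$. By Section~\ref{sec:alg}, it follows for every superspace $V$ that
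\begin{equation}\label{kostant}
H_i(\cL(V))=\bigoplus_{w\in W^\circ,\ \ell(w)=i}M_w\otimes\Sch_{\mu(w)}V\,.
\end{equation}
The pair $(M_w,\mu(w))$ determines $\rho-w\rho$, and hence $w$.

We call $|\mu(w)|$ the level of $w$. We call $w$ \emph{linear} if its level equals $\ell(w)$, that is, if every root in $\Phi_w$ has level one. Up to conventions these are Peterson's minuscule elements \cite{Stembridge}. The Euler characteristic of the chain complex is $\cZ_{U(\cL)}^{-1}$, so eqs.~\eqref{diag} and \eqref{kostant} give
\begin{equation}\label{defect}
\cZ_{U(\cL)}(t)^{-1}-\cZ_\lambda(t)
=\sum_{w\in W^\circ\ \text{non-linear}}(-1)^{\ell(w)}\,t^{|\mu(w)|}\,M_w\,\chi_{\mu(w)}\,.
\end{equation}
Non-zero terms on the right cannot cancel. We must therefore decide which hooks \eqref{hook} contain the shape of a non-linear element. The answer involves two numbers, $f$ and $b$.

The number $f$ is the lowest level of a non-linear element of $W^\circ$ that lies in the Weyl group $W_\cA$ of $\cA$. By eq.~\eqref{defect}, it is the first level at which a single fermion gives the wrong answer.

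To define $b$, call a subdiagram of type $A_k$ in $I$, with node $0$ at one end, a \emph{string} of length $k\ge1$. Subdiagrams always retain all lines between their nodes. Let $j$ be the last node of a string. An \emph{exit} is a node $i\in I$ outside the string that is linked to $j$, is linked to no other node of the string, and has $A_{ji}=-1$. Put $q_i=-A_{ij}$. Then $b$ is the smallest of the following numbers, taken over all strings:
\begin{equation}\label{bdef}
\begin{array}{ll}
k+q_i\,, &\text{for an exit $i$ with $q_i\ge2$},\\[2pt]
k+2\,, &\text{for two unlinked exits $i,i'$ with $q_i=1$}.
\end{array}
\end{equation}
The minimum of an empty set is $\infty$. Our main result is the following.

\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\begin{theorem}\label{main}
Let $V=\CC^{m|n}\ne0$. The identity
\begin{equation}\label{identity}
\cZ_{U(\cL)}(t)\otimes\cZ_\lambda(t)=1
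\end{equation}
holds if and only if $Q$ resolves the constraint. This happens in exactly the following cases:
\begin{enumerate}
\item[(i)] $m=0$ and $n<\min(f,b)$;
\item[(ii)] $(m,n)=(1,0)$, and $\cA$ is finite-dimensional with no roots at level two;
\item[(iii)] the diagram of $\cA$ is a string, so that $\lambda$ is unconstrained.
\end{enumerate}
\end{theorem}
\end{minipage}}
\medskip

We will see that $f\ge3$, and clearly $b\ge3$. Thus $n=1$, which is eq.~\eqref{CPid}, and $n=2$ always belong to case (i).

\section{A proof from the Weyl group}\label{sec:proof}

The first assertion of Theorem~\ref{main} follows from eqs.~\eqref{kostant} and \eqref{defect}. For the second we use the numbers game \cite{Mozes,BB}, with flavours in place of numbers.

Given $w\in W^\circ$, place on each node $j$ the flavour $u_j$ of $w\alpha_j$. For $w=1$,
\begin{equation}
u_0=\eps_1\,,\qquad u_{-a}=\eps_{a+1}-\eps_a\,,\qquad u_j=0\quad(j>0)\,.
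\end{equation}
A node $i$ may be \emph{fired} when $u_i$ has positive level. This move replaces $w$ by $ws_i$, adds the root $w\alpha_i$ to $\Phi_w$, and acts by
\begin{equation}
\mu\mapsto\mu+u_i\,,\qquad u_j\mapsto u_j-A_{ij}u_i\,.
\end{equation}
The sequences of allowed moves are the reduced words of the elements of $W^\circ$. A move is \emph{light} if $u_i$ has level one, and \emph{heavy} otherwise. An element is non-linear precisely when its play contains a heavy move. The first move is light, so $f\ge3$.

We will use four observations.
\begin{enumerate}
\item[(a)] The set of fired nodes is always connected and contains $0$. As long as it lies in a diagram of type $A$, every move is light.
\item[(b)] Label the nodes of a string $0,\dots,k-1$ and fire them in order. Then
\begin{equation}\label{state}
u_{-1}=\eps_2\,,\qquad u_0=\dots=u_{k-2}=0\,,\qquad u_{k-1}=-\eps_1\,,
\end{equation}
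and $u_i=\eps_1$ at every exit $i$.
\item[(c)] The parabolic factorisation $w=w_1w_2$, with $w_1\in W_\cA$ and $w_2$ minimal in $W_\cA w_2$, lets us play $w_1$ first. The set $\Phi_{w_1}$ consists of the roots in $\Phi_w$ whose flavour is a multiple of $\eps_1$.
\item[(d)] Suppose that in the flavour of $\beta\in\Phi_w$ the coefficient of $\eps_a$ exceeds that of $\eps_1$ by $c>0$. Then the root obtained by exchanging the two coefficients is also in $\Phi_w$. Indeed, it equals $\beta-c\alpha$, where $\alpha=\alpha_{-1}+\dots+\alpha_{1-a}$ has level zero, and we have $w^{-1}\beta<0$ and $w^{-1}\alpha>0$.
\end{enumerate}

If the diagram of $\cA$ is a string, there are no heavy moves by (a). This gives case (iii). Otherwise, let $d\ge1$ be the largest integer such that the nodes of $I$ at distance less than $d$ from node $0$ form a string. Label them $0,\dots,d-1$, and let $\cN$ be the set of nodes of $I$ at distance $d$. Either $|\cN|\ge2$, or the only node of $\cN$ is attached by a multiple line. In a play that avoids the tail, the first $d$ moves are forced to be $0,\dots,d-1$.

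We first treat a single fermion.

\begin{lemma}\label{lem:one}
We have $f=\infty$ if and only if $\cA$ is finite-dimensional with no roots at level two.
\end{lemma}

\begin{proof}
Without level two there are no higher levels, and no heavy moves. Conversely, assume $f=\infty$. A real root $\beta$ of $\cA$ at positive level lies in $\Phi_v$ for some $v\in W_\cA$. Write $v=v'w$, with $v'$ in the Weyl group of $\g$ and $w\in W^\circ$. Then $v'^{-1}\beta$ lies in $\Phi_w$ and has the same level as $\beta$. Hence every real root of $\cA$ has level $0$ or $\pm1$.

For $w\in W^\circ\cap W_\cA$, a positive root $\gamma$ has $w\gamma<0$ exactly when $w\gamma$ has negative level. The levels of the $w\alpha_j$, $j\in I$, therefore determine $w$, and $W^\circ\cap W_\cA$ is finite. For a longest element $w$ of this set, all these levels are non-positive.

If $\cA$ were infinite-dimensional, it would have an imaginary root $\delta$ of positive level \cite[Theorem 5.6]{Kac}. But $w^{-1}\delta$ would be a positive root, so $\delta=w(w^{-1}\delta)$ would have non-positive level. Thus $\cA$ is finite-dimensional, and all its roots are real.
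\end{proof}

In all other cases $f$ is found by a finite search through the plays. The next lemma deals with a fermion accompanied by any other variable.

\begin{lemma}\label{lem:two}
If the diagram is not a string, there is a non-linear $w$ whose shape $\mu(w)$ is of the form $(a)$ or $(a,1)$.
\end{lemma}

\begin{proof}
This is clear if $f<\infty$, so assume $f=\infty$. Fire $0,\dots,d-1$. No heavy move is possible in $W_\cA$, so the nodes of $\cN$ are exits and no two of them are linked. Fire each of them once. Then $u_{d-1}=x\eps_1$ with $x=\sum_{i\in\cN}q_i-1\ge1$, and $f=\infty$ forces $x=1$. Now fire $d-1,\dots,0$. Every move so far has flavour $\eps_1$, and $u_{-1}=\eps_1+\eps_2$. Firing node $-1$ gives the required element.
\end{proof}

The bosonic case needs the shortest possible first row.

\begin{lemma}\label{lem:three}
The minimum of $\mu_1(w)$ over all non-linear $w\in W^\circ$ is $\min(f,b)$.
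\end{lemma}

\begin{proof}
If $f$ is finite, it is attained by definition. To attain the numbers \eqref{bdef}, fire a string $0,\dots,k-1$ and then an exit $i$. Next fire $-1,0,\dots,k-2$, each with flavour $\eps_2$. This leaves
\begin{equation}
\mu=(k+1,k)\,,\qquad u_{k-1}=(q_i-1)\eps_1+\eps_2\,.
\end{equation}
If $q_i\ge2$, firing $k-1$ is a heavy move and gives $\mu=(k+q_i,k+1)$. If $q_i=1$, it is a light move, and it leaves $\eps_1+\eps_2$ on a second exit not linked to $i$. Firing that exit gives
\begin{equation}\label{square}
\mu=(k+2,k+2)\,.
\end{equation}

For the lower bound, let $w$ be non-linear with $\mu_1<f$. We must show $\mu_1\ge b$. Play $w_1$ and then $w_2$, as in (c), and stop after the first heavy move. Replacing $w$ by this initial part does not increase $\mu_1$. The moves of $w_1$ are light because $\mu_1<f$. The last move therefore belongs to $w_2$, and its flavour is not a multiple of $\eps_1$. The other moves of $w_2$ have flavours $\eps_a$ with $a\ge2$.

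Let $x_j$ be the coefficient of $\eps_1$ in $u_j$, and call it the \emph{cost} of firing $j$. The costs of the moves are non-negative and add up to $\mu_1$. They have three further properties.

\emph{The last move has positive cost.} Otherwise (d) would give a second root of level at least two in $\Phi_w$.

\emph{No move at a node of $I$ costs more than one.} Only the last move could do so. If it is at $j\in I$, then $x_j$ has not changed since the end of $w_1$. If $x_j\ge2$, then $w_1s_j\in W_\cA$ is non-linear and has level $\mu_1<f$, which is impossible.

\emph{The first move at any node $j\in I$ costs exactly one.} This is clear for $j=0$. For $j\neq0$, some neighbour has already been fired. By induction on time, the cost is at least $\sum|A_{ij}|\ge1$, where the sum runs over the neighbours $i$ already fired. The previous property gives equality. It also shows that there is just one such neighbour $i$, and that $A_{ij}=-1$.

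Now delete the nodes of $I$ that are never fired. This cannot decrease $b$. By (a), the remaining diagram is connected and is not a string. Define $d$ and $\cN$ for this diagram. Node $d-1$ is fired before any node of $\cN$. By the third property, the nodes of $\cN$ are pairwise unlinked exits, and
\begin{equation}
\mu_1\ge d+|\cN|\,.
\end{equation}
If $q_i=1$ for some $i\in\cN$, then $|\cN|\ge2$ by the maximality of $d$. Hence $\mu_1\ge d+2\ge b$.

Suppose instead that $q_i\ge2$ for all $i\in\cN$. The first moves at $0,\dots,d-1$ have cost one and are not last, so they belong to $w_1$. The play thus begins with them and reaches the position \eqref{state} with $k=d$. Until $d-1$ is fired again, every node on the tail side of it has $x_j=0$. Every node on the other side carries a multiple of $\eps_1$. Neither kind of node can give the last move, so $d-1$ is fired a second time.

Before that happens, $x_{d-1}$ must rise from $-1$ to a non-negative value. This requires a move of cost one at some $i\in\cN$, after which $x_{d-1}\ge q_i-1$. Therefore $\mu_1\ge d+1+(q_i-1)\ge b$.
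\end{proof}

We can now finish the proof of Theorem~\ref{main} for a diagram that is not a string. If $m\ge1$ and $m+n\ge2$, the hook \eqref{hook} contains the shape in Lemma~\ref{lem:two}, and the identity fails. If $(m,n)=(1,0)$, the hook consists of the one-row shapes. These come from $W_\cA$ by (c), and Lemma~\ref{lem:one} gives case (ii). If $m=0$, the hook condition is $\mu_1\le n$, and Lemma~\ref{lem:three} gives case (i). \qed

\section{How can the method be applied to Lie algebras?}\label{sec:lie}

A constrained fermion gives the spectrum of $\cA_+$ correctly below level $f$, and incorrectly at level $f$. We first compute this level, and then remove the discrepancy.

Let $\fs$ be a finite Dynkin diagram of type $ADE$, with Coxeter number $h(\fs)$. For $k\ge1$, let $\fs^{[k]}$ be its extension by a chain of $k$ nodes, of which the first is the affine node and the last is marked. For types $D$ and $E$, let $\fs^{[0]}$ be $\fs$ itself, marked at the node to which the affine node would be attached.

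\begin{theorem}\label{level}
If $A_{ij}\in\{0,-1\}$ for all $i\neq j$, then
\begin{equation}
f=\min\{\,h(\fs)+k\,\}\,,
\end{equation}
where the minimum runs over the subdiagrams $\fs^{[k]}$ of $\cA$ whose marked node is $0$.
\end{theorem}

\begin{proof}
Given such a subdiagram, fire the $k$ nodes of the chain. Each node $j$ of $\fs$ then has level $(\theta,\alpha_j)$, where $\theta$ is the highest root of $\fs$, of height $h-1$. If the levels on $\fs$ are $(\gamma,\alpha_j)$, firing a node $i$ of $\fs$ replaces $\gamma$ by $s_i\gamma$. A positive non-simple root $\gamma$ has $(\gamma,\alpha_i)=1$ for some $i$. Thus $h-2$ light moves turn $\theta$ into a simple root, whose node then has level two. Firing it shows that $f\le k+h$.

For the converse, note that a light move raises the level of a node by at most one. In a non-linear play of minimal level, the only heavy move is therefore the last one, and it has level two. Such a play has $f-1$ moves.

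Let $\dep(\beta)$ be the \emph{depth} of a positive real root, the least length of a Weyl group element that makes it negative. The last root $\beta$ of the play has $\dep(\beta)\le f-1$. It suffices to prove the following claim: the support of any real root $\beta$ of level two contains a subdiagram $\fs^{[k]}$, marked at $0$, with
\begin{equation}\label{depth}
h(\fs)+k\le\dep(\beta)+1\,.
\end{equation}
We use induction on the depth, for all marked simply laced diagrams at once. Recall that $\dep(s_j\beta)=\dep(\beta)-1$ when $(\beta,\alpha_j)>0$ and $\beta\neq\alpha_j$ \cite[Section 4.6]{BB}.

If $(\beta,\alpha_j)>0$ for some $j\ne0$, apply the induction hypothesis to $s_j\beta$. Otherwise $2=(\beta,\beta)\le2(\beta,\alpha_0)$. Since $s_0\beta$ is positive, we also have $(\beta,\alpha_0)\le2$.

Suppose $(\beta,\alpha_0)=1$. Then $\beta$ is orthogonal to the other simple roots in its support. The support is therefore a finite diagram $\fs$ \cite[Theorem 4.3]{Kac}, and $\beta$ is its highest root. As a marked diagram it is $\fs^{[0]}$, and $\dep(\beta)=h(\fs)-1$.

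Suppose $(\beta,\alpha_0)=2$. Then $\gamma=s_0\beta=\beta-2\alpha_0$ is a real root of $\g$ of depth $\dep(\beta)-1$. Its coefficients on the neighbours of node $0$ add up to two. If one neighbour has coefficient two, mark it and apply the induction hypothesis to $\gamma$. Adding node $0$ raises $k$ by one and gives eq.~\eqref{depth}.

If two neighbours have coefficient one, join them by a shortest path in the support of $\gamma$, with $l$ nodes. Together with node $0$, this path forms the cycle $A_l^{[1]}$, for which $h+k=l+2$. The depth of a root is at least the size of its support, so $l\le\dep(\gamma)$. Eq.~\eqref{depth} follows again.
\end{proof}

One might try to repair the discrepancy by changing the constraints. This is impossible whenever eq.~\eqref{identity} fails. Suppose that some covariant homogeneous constraints on $\lambda$, of any degrees, gave the partition function $\cZ_{U(\cL)}^{-1}$. Up to level two this series equals $\cZ_\lambda$, and its level-two components have multiplicity one in $\wedge^2(R\otimes V)$. The constraints would therefore include eq.~\eqref{constraint}, and the ring would be a quotient of $F$. But $F$ contains none of the components on the right-hand side of eq.~\eqref{defect}.

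What does work is a form of dimensional regularisation. We return to arbitrary $\cA$ and $V$. For $k\ge0$, take the diagram of $\cA_{k+1}$ and mark the end of the tail, node $-k$, instead of node $0$. Sections~\ref{sec:alg} and~\ref{sec:part} then give a module $R^{(k)}$, a superalgebra $\cL^{(k)}(V)$ and a constrained variable in $R^{(k)}\otimes V$. For $k=0$ these are the original objects.

Let $\cZ^{(k)}_\lambda(t,z)$ be the partition function of this variable, restricted to $\g\oplus\gl(m|n)$. Here $t$ counts the degree in $\lambda$, and $z$ counts the original level, the coefficient of $\alpha_0$.

\begin{theorem}\label{reg}
For $k\ge\max(0,p-2)$, the coefficient of $t^pz^\nu$ in $\cZ^{(k)}_\lambda$ is a polynomial in $k$. Define $\cZ^{\rm reg}_\lambda(t,z)$ by evaluating these polynomials at $k=0$. Then
\begin{equation}
\cZ_{U(\cL)}(tz)\otimes\cZ^{\rm reg}_\lambda(t,z)=1\,.
\end{equation}
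In particular, one regularised fermion gives the spectrum of $\cA_+$ at all levels.
\end{theorem}

\begin{proof}
Start the game at node $-k$. By (a), a heavy move can occur only after the $k+1$ nodes $-k,\dots,0$ have been fired. Every non-linear element thus has level at least $k+3$, and eq.~\eqref{defect} gives
\begin{equation}\label{stable}
\cZ^{(k)}_\lambda\equiv\cZ_{U(\cL^{(k)})}^{-1}\pmod{t^{k+3}}\,.
\end{equation}

Let $\cL^{(k)}(V)_{p,\nu}$ be the part at new level $p\ge1$ and original level $\nu$. For $\nu=0$ it is $(\CC^k)^*\otimes V$ if $p=1$, and zero otherwise. For $\nu\ge1$,
\begin{equation}\label{slice}
\cL^{(k)}(V)_{p,\nu}=\text{the part of degree $p$ in $V$ of }\ \cL(\CC^k\oplus V)_\nu\,.
\end{equation}
For $V=\CC^N$, each of these statements describes the same root spaces of $\cA_{k+N}$ in two ways. Both sides have the form \eqref{schur}, so the statements hold for all $V$.

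Now use $\Sch_\mu(\CC^k\oplus V)=\bigoplus_\kappa\Sch_{\mu/\kappa}\CC^k\otimes\Sch_\kappa V$. The dimension of $\Sch_{\mu/\kappa}\CC^k$ is a polynomial in $k$ for all $k\ge0$. Each $\cL^{(k)}(V)_{p,\nu}$ is therefore a finite sum of fixed $\g\oplus\gl(m|n)$-modules $M$, with multiplicities $P(k)$ that are polynomial for all $k\ge0$.

By the Poincar\'e--Birkhoff--Witt theorem, $\cZ_{U(\cL^{(k)})}^{-1}$ is the product of the corresponding factors
\begin{equation}
\Big(\sum_{i\ge0}(-t^pz^\nu)^i\operatorname{sch}\wedge^iM\Big)^{P(k)}\,,
\end{equation}
where $\operatorname{sch}$ denotes the supercharacter. Only finitely many factors affect a given coefficient. By the binomial theorem, that coefficient is a polynomial in $k$ for all $k\ge0$. Eq.~\eqref{stable} identifies it with the polynomial in the statement. At $k=0$ the product is $\cZ_{U(\cL)}(tz)^{-1}$.
\end{proof}

For one fermion the prescription has a simple form. When $p\le k+1$, the first $p$ moves are forced. The degree-$p$ part of the ring is then a single irreducible module, dual to the lowest component of $\wedge^pR^{(k)}$. This is the fermionic counterpart of the single irreducible module that a boson in the minimal orbit gives in each degree.

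A related interpolation, in the rank of $\mathfrak{sl}(N)$, was used by Kostant for powers of the Euler product \cite[Theorem 0.14]{Kostant}. We stress that Theorem~\ref{reg} supplies a consistent definition of the fermionic partition function. It is not a faster way to compute root multiplicities, since for $k\ge1$ the module $R^{(k)}$ belongs to an algebra that contains $\cA$.

\section{Examples}\label{sec:ex}

\subsection{Orthogonal and symplectic vectors}

These cases provide a check against known results \cite{SSW,Sam}. For vectors of $\mathfrak{so}(D)$, with $D=2d+1$ or $D=2d+2$, we have $f=\infty$ and $b=d+2$. The identity holds for $n$ mutually orthogonal null vectors exactly when $2n\le D+1$. For vectors of $\mathfrak{sp}(2d)$ we have $f=d+2$ and $b=\infty$, so the condition is $n\le d+1$. In both cases this is the range in which the constraints form a complete intersection.

For one fermion in the vector of $\mathfrak{sp}(2d)$, the algebra $\cA_+$ is a Heisenberg algebra. Its unrefined inverse partition function is
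\begin{equation}\label{heis}
(1-t)^{2d}(1-t^2)=\sum_p(-t)^p\left[\binom{2d}{p}-\binom{2d}{p-2}\right].
\end{equation}
The constrained fermion gives only the terms with $p\le d$. The term with $p=d+1$ vanishes, so the first error is at level $d+2$. The regularisation replaces $d$ by $d+k$ with $k$ large. Continuing each coefficient to $k=0$ restores all of eq.~\eqref{heis}.

\subsection{The strong section constraint}

Let the diagram be simply laced and not a string. The first $d+1$ moves in $W_\cA$ are light, so $f\ge d+3$. If two nodes of $\cN$ are unlinked, then $b=d+2$, and the identity holds for bosons exactly when
\begin{equation}
n\le d+1\,.
\end{equation}
This covers all trees. If all nodes of $\cN$ are linked to each other, then $f=d+3\le b$, and the condition is $n\le d+2$.

For $n\le d+1$ the partition function is explicit. The factor $w_1$ in (c) fires a string of length $\mu_1$. By (d), $w$ lies in the Weyl group of this string and the tail. That group is of type $A$, where the elements of $W^\circ$ are labelled by partitions. For a string $\sigma$, let $\omega^\sigma_c$ be the sum of its first $c$ simple roots. Writing $\kappa$ for the transpose of $\mu$, we obtain
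\begin{equation}\label{sections}
\cZ_{U(\cL)}(t)^{-1}=\cZ_\lambda(t)
=1\oplus\bigoplus_{\sigma,\kappa}t^{|\kappa|}\,
M\Big(\sum_c\kappa_c\,\omega_c^\sigma\Big)\otimes\Sch_\kappa\CC^n\,.
\end{equation}
Here $M(\omega)$ is the irreducible $\g$-module with lowest weight $\omega$. The sum runs over the strings $\sigma$ of length at most $n$, and over the partitions $\kappa$ with exactly as many rows as $\sigma$ has nodes.

In exceptional geometry, $\g=E_r$ and $\cA=E_{r+1}$, so $d=r-2$. \emph{The ring of $n$ momenta obeying the strong section constraint is Koszul, and eq.~\eqref{identity} holds, if and only if $n\le r-1$.} This applies to all $r\ge4$, including $E_9$, $E_{10}$ and $E_{11}$. At $n=r-1$, two strings of maximal length contribute to eq.~\eqref{sections}. They correspond to the type IIB section and to a hyperplane in the M-theory section. At $n=r$, the element \eqref{square} gives an unwanted class at level $2r$.

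For instance, two $D=10$ spinors with $\lambda^a\gamma^\mu\lambda^b=0$ give
\begin{equation}
\cZ_\lambda(t)=\bigoplus_{i,j\ge0}(00j0i)\otimes\Sch_{(i+j,j)}\CC^2\;t^{i+2j}\,.
\end{equation}
The dimensions are $1+32t+498t^2+5088t^3+\cdots$. Inversion gives $32$, $30$ and $64$ generators at the first three levels, in $(\mathbf{16},\mathbf2)$, $(\mathbf{10},\mathbf3)$ and $(\overline{\mathbf{16}},\mathbf4)$.

\subsection{Fermions and the $E$ series}

Theorem~\ref{level} gives the following levels of first disagreement.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
decomposition & subdiagram & $f$\\ \hline
$E_r\supset E_{r-1}$,\ \ $4\le r\le7$ & none & $\infty$\\
$E_r\supset E_{r-1}$,\ \ $r\ge8$ & $E_8^{[r-8]}$ & $r+22$\\
$E_r\supset\gl(r)$,\ \ $r\ge6$ & $E_6^{[0]}$ & $12$
\end{tabular}
\end{center}
For $E_9$, agreement through level $30$ is Kostant's theorem \cite{Kostant}. For $E_{10}$, a constrained fermion in the basic module of $E_9$ gives the correct spectrum through level $31$.

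In the last line, $\lambda$ is a fermionic three-form with $\lambda\wedge\lambda=0$. It reproduces the $\gl(10)$ decomposition of $E_{10}$ and the $\gl(11)$ decomposition of $E_{11}$ through level $11$. The error at level $12$ is already present in the subalgebra $E_6$, where it is the one in eq.~\eqref{heis} with $2d=20$. In each case, Theorem~\ref{reg} extends the agreement to all levels.

\end{document}
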